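# Certifying Bayesian Inference Algorithms: A Converse to Simulation-Based Calibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulation-based calibration (SBC) rests on a necessary condition: an exact posterior produces uniform rank statistics. We determine what passing it implies. Suppose that the parameters are continuous and that credible intervals at a single level have at least nominal coverage for every polynomial in them. We prove that the algorithm must then return the exact posterior given some statistic of the data. Hence no approximation is conservative for all quantities without being exactly calibrated for all of them. Suppose next that the observations are conditionally independent, each carrying finite information, and that the polynomials may also involve one observation at a time. The algorithm must then return the exact posterior. More generally, checks confined to the blocks of a graphical model certify the block marginals precisely when the blocks form a junction tree. Quantitative versions bound the posterior error by the shortfall in coverage. For discrete models with small blocks they give a finite-sample certificate that uses polynomially many fits, no likelihood evaluations and no thinning.

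## 1. Introduction

Most posterior distributions reported in practice come from algorithms whose accuracy on the model at hand is unknown. Simulation offers a way to examine them. We draw a ground truth and a data set from the model,

$$\tilde\theta\sim\pi(\theta),\qquad y\sim\pi(y\mid\tilde\theta),$$

fit the data, and ask where the ground truth falls in the fitted distribution. Simulation-based calibration (Talts et al., 2018), which builds on Geweke (2004) and Cook, Gelman and Rubin (2006), records the rank of a scalar quantity $f(\tilde\theta)$ among the computed draws. If the computation is exact, this rank is uniform.

That implication allows us to reject an algorithm. To validate one we need the reverse implication, which is false as it stands: an algorithm that returns the prior has uniform ranks for every $f$. Three questions follow. Which other algorithms pass? What do one-dimensional summaries miss about a multivariate posterior? And what must be added before a pass proves that the computation is correct?

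In this paper we answer all three. The algorithms that pass are exactly those that apply Bayes' rule to a reduced version of the data. Nothing else escapes one-dimensional summaries, even if we inspect only one credible level and tolerate any amount of overcoverage. The lost information is exposed by test quantities that each involve only a small piece of the model.

We first set up the notions of calibration and coverage and review what is known about them. We then state the converse and its local version, and extend them to autocorrelated draws, small deviations and finitely many replications. We close with examples that show what the usual test quantities overlook. Proofs are collected in the appendices.

## 2. Calibration, Coverage and Partial Posteriors

Let $\theta\in\mathbb R^d$. An algorithm takes the data $y$ and an independent random seed, and returns a probability distribution $Q$ for $\theta$. This may be a variational approximation, the law of a sampler's output, or the empirical distribution of its draws. We write $Qg=\int g\,dQ$ and denote the exact posterior by $\pi_y$. Probabilities and expectations refer to the whole simulation.

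A *test quantity* is a measurable real function $f(\theta)$. We also allow *jittered* test quantities $f(\theta,u)$, where a fresh uniform variable $u$ is used at every evaluation and the distribution given $\theta$ is continuous. Adding Gaussian noise to a function of $\theta$ gives an example.

Let $\tilde f$ be the value of the test quantity at the ground truth, and let $\bar F$ be its distribution function when $\theta\sim Q$. With $W$ an independent uniform variable that breaks ties, put

$$V_f=\bar F(\tilde f-)+W\{\bar F(\tilde f)-\bar F(\tilde f-)\}.$$

Given $V_f$, the rank of the ground truth among $L$ independent draws from $Q$ is Binomial$(L,V_f)$. The top rank therefore has probability $\mathbb E V_f^L$, and the SBC histogram is uniform for every $L$ exactly when $V_f$ is uniform.

Throughout we fix two levels $0\le a<b<1$, such as $0.025$ and $0.975$, and set

$$c=\tfrac12\min(b-a,\,1-b),\qquad \operatorname{cover}(f)=\mathbb P(a\le V_f\le b).$$

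This is the coverage of the credible interval between the computed $a$ and $b$ quantiles of $f$. Its nominal value is $b-a$.

Test quantities may also depend on some of the data. To handle this we append those data to $\tilde\theta$, and the corresponding point mass to $Q$.

We call $Q$ a *partial posterior* if $Q=\pi(\cdot\mid T)$ almost surely, for some statistic $T$ of the data and the seed. Equivalently, the conditional law of $\tilde\theta$ given $Q$ is $Q$ itself, a property that forecasters call auto-calibration. The prior and the exact posterior are the two extreme cases.

Many algorithms aim for something that looks much weaker. Consider the model

$$\mu\sim\mathrm N(0,1),\qquad y\mid\mu\sim\mathrm N(\mu,1),$$

whose posterior is $\mathrm N(y/2,1/2)$. A cautious algorithm might report $\mathrm N(y/2,1)$ instead. Its central intervals for $\mu$ overcover at every level, and one might hope that its intervals for other functions of $\mu$ are also safe. We will see that they are not, and that no other way of building in caution can succeed.

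## 3. Existing Results on What Calibration Implies

It is well known that partial posteriors pass SBC (Cockayne et al., 2022, Example 2.15; Modrák et al., 2025, Theorem 7). Allen, Ziegel and Ginsbourger (2024) prove the same implication for multivariate forecasts. We have not found the converse in the literature. Indeed, Cockayne et al. present an iterative linear solver as a non-Bayesian procedure that is calibrated for all test quantities. We return to it in Section 6.2.

A converse is known for a binary outcome, where uniformity of $V_f$ is equivalent to auto-calibration (Gneiting and Ranjan, 2013). For real outcomes the standard notions of calibration are strictly weaker than auto-calibration (Gneiting and Resin, 2023; Resin, Yang and Gneiting, 2026).

Applying the binary result to every event does not settle the matter. To see why, let $\theta$ take three values, let $e_1,e_2$ be an orthonormal basis of the vectors in $\mathbb R^3$ with zero sum, and let $y$ be a uniform angle. Put

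$$Q=\tfrac13(1,1,1)+\tfrac14(e_1\cos y+e_2\sin y),\qquad \pi_y=Q+\tfrac14(e_2\cos y-e_1\sin y).$$

For any $g$, the reported mean $Qg$ is a constant plus a multiple of $\cos(y-\phi)$ for some $\phi$. Its error is the same multiple of $\sin(y-\phi)$, which averages to zero given $Qg$. Every reported probability is therefore calibrated. Yet $Q$ determines $y$ and is never equal to $\pi_y$, so it is not a partial posterior.

Completeness has been obtained by letting test quantities see the entire data set. Modrák et al. (2025, Theorem 6) show that the ratio of the true posterior density to the computed one detects every error, extending work of Saad et al. (2019). Because that ratio is unavailable, they recommend the log likelihood in practice. Lemos et al. (2023) use distances to arbitrary data-dependent reference points, and Yao and Domke (2023) train a classifier, which bounds the error from below. Simulation-based upper bounds on the error require the model's density together with either the density of the approximation (Domke, 2021) or correctly implemented annealing kernels (Grosse, Ancha and Roy, 2016).

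Our proofs borrow from several other sources.

- The central step of Theorem 5 is a Pythagorean identity for relative entropy. Domke (2021) uses a related identity, as do Gopalan et al. (2023), who show that calibrated predictors satisfying moment conditions compete with generalized linear models.
- The role of conditional independence in Theorem 2(a) parallels results on information aggregation (DeMarzo and Skiadas, 1998).
- Theorem 2(b) is modelled on the theorem of Vorob'ev (1962) and the parity construction of Atserias and Kolaitis (2021).
- The quantity bounded in Theorem 4 is close to the projected smooth calibration error of Gopalan, Hu and Rothblum (2024).

## 4. A Converse to Simulation-Based Calibration

In this section we identify the algorithms that pass SBC for functions of the parameters, explain the mechanism, and show how local checks single out the exact posterior.

### 4.1 Coverage Characterizes Partial Posteriors

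**Theorem 1.** *For any model and any algorithm, the following are equivalent.*

1. *$Q$ is a partial posterior.*
2. *$V_f$ is uniform for every test quantity of $\theta$, jittered or not.*
3. *$\operatorname{cover}(f)\ge b-a$ for every jittered test quantity of $\theta$.*

*If $Q$ is almost surely free of atoms, they are also equivalent to:*

4. *$\operatorname{cover}(f)\ge b-a$ for every polynomial $f(\theta)$.*

The proof is given in Appendix B. It uses only the joint law of $(\tilde\theta,Q)$, so the theorem applies equally to probabilistic forecasts.

### 4.2 Interpreting the Converse

The theorem has three immediate consequences.

First, one-dimensional summaries suffice. Talts et al. (2018) name their reliance on such summaries as a limitation of SBC. Taken together, however, these summaries test the whole multivariate statement that $\tilde\theta$ is a draw from $Q$ given $Q$.

Second, there are no uniformly conservative approximations. If any quantity overcovers at any level, then some quantity undercovers at the level we have chosen. Work on conservative simulation-based inference (Hermans et al., 2022; Laplante et al., 2026) targets highest-density regions. Theorem 1 shows that this kind of safety cannot extend to the intervals for all derived quantities, except through exact calibration. The false confidence theorem (Balch, Martin and Ferson, 2019) has a similar flavour, but it fixes the true parameter and applies to exact posteriors as well.

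Third, if the output determines a sufficient statistic, then passing is equivalent to being exact. In that case $Q=\mathbb E[\pi_y\mid Q]=\pi_y$. This disposes of the cautious algorithm in Section 2.

The mechanism is that a quantile of a jittered quantity can be made to solve an estimating equation. Call a measurable map $G:[s_0,s_1]\times\mathbb R^d\to[-1,1]$ an *estimating function* if it is continuous and strictly increasing in $s$, with $G(s_0,\theta)\le0\le G(s_1,\theta)$. Let $\sigma$ be the unique solution of

$$\int G(\sigma,\theta)\,Q(d\theta)=0 .$$

Define a jittered quantity $f_G$ through its distribution function given $\theta$,

$$F(s\mid\theta)=b+c\,G(s,\theta),\qquad s_0\le s\le s_1 .$$

Outside this range, let $F$ take the values $0$, $a$ and $1$ at $s_0-2$, $s_0-1$ and $s_1+1$, and interpolate linearly.

**Lemma 1.** *We have $\operatorname{cover}(f_G)=b-a+c\,\mathbb E\,G(\sigma,\tilde\theta)$. If every jittered test quantity has coverage at least $b-a-c\eta$, then every estimating function satisfies*

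$$|\mathbb E\,G(\sigma,\tilde\theta)|\le\eta. \tag{1}$$

Reflecting $G$ reverses the sign of the expectation, which turns overcoverage into undercoverage. The choice $G=s-g(\theta)$ makes $\sigma$ the reported mean of $g$. Perturbing this choice then tests the reported mean of any other function, conditionally on the reported mean of $g$. Finally, for continuous parameters a polynomial of high degree can imitate the jitter. Appendix A makes the first and last of these steps precise.

### 4.3 Local Checks Certify the Exact Posterior

Ruling out partial posteriors requires test quantities that see the data. They need to see very little of it at once.

Write $x=(\theta,y)$ for the list of all variables. We assume that they are real valued and have a joint density with respect to a product measure. Let $B_1,\dots,B_m$ be sets of variables, called *blocks*, that together contain all of them. Put

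$$S_j=B_j\cap(B_1\cup\dots\cup B_{j-1}),\qquad N_j=B_j\setminus S_j .$$

The blocks form a *junction tree* if each $S_j$ with $j\ge2$ lies within a single earlier block. The model *factorizes* over them if $\pi$ equals

$$\pi^\circ(x)=\prod_{j=1}^m\pi(x_{N_j}\mid x_{S_j}). \tag{2}$$

For a set $A$ of variables, $\theta_A$ and $y_A$ denote the parameters and observations in $A$. We write $Q_A$ and $\pi_{y,A}$ for the marginals of $\theta_A$ under $Q$ and $\pi_y$.

We say that the algorithm *passes on* a block $B$ if every jittered test quantity of $x_B$ has coverage at least $b-a$. When $Q_B$ is free of atoms, Theorem 1 shows that it is enough to check polynomials in $x_B$.

**Theorem 2.**

*(a) Suppose that the model factorizes over a junction tree and that the mutual informations $I(x_{N_j};x_{S_j})$ are finite. Then the algorithm passes on every block if and only if $Q_{B_j}=\pi_{y,B_j}$ almost surely for every $j$.*

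*(b) Suppose that sets of parameters $B_1,\dots,B_m$ cannot be ordered to form a junction tree. Then there is a model with independent parameters and conditionally independent observations $y_j$, each depending only on $\theta_{B_j}$, and an algorithm with the following property. Every test quantity of every $(\theta_{B_j},y_j)$ has uniform ranks, but $Q_{B_j}$ is wrong for some $j$.*

The proof is given in Appendix D.

For conditionally independent observations we take the blocks $\{\theta,y_i\}$. The entire posterior is then certified by test quantities that see one observation at a time, without reference to the form of the likelihood.

For the eight schools model of Talts et al. (2018) we take the blocks $\{\mu,\tau,\theta_j\}$ and $\{\theta_j,y_j\}$. Polynomials in at most three variables then certify the posterior of each $(\mu,\tau,\theta_j)$ given all the data. State-space models are handled in the same way.

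## 5. Extending the Converse

So far we have assumed exact coverage and unlimited simulation. Here we consider a fixed number of dependent draws, small shortfalls in coverage, and a finite number of fits.

### 5.1 Autocorrelated Draws

Suppose that the algorithm returns $L$ draws with arbitrary dependence, listed in random order. Ties in rank are broken at random.

**Theorem 3.** *The following are equivalent.*

1. *$(\tilde\theta,\theta_1,\dots,\theta_L)$ is exchangeable.*
2. *The rank of the ground truth is uniform for every test quantity of $\theta$.*
3. *The top rank has probability $1/(L+1)$ for every jittered test quantity of $\theta$.*

*If the $L+1$ points are almost surely distinct, polynomials may replace jittered quantities in the third statement.*

The proof is given in Appendix E.

This shows why rank histograms call for thinning. Suppose that each draw has the exact posterior as its marginal law. Exchangeability then forces

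$$\mathbb E\,g(\theta_1)g(\theta_2)=\mathbb E\,g(\tilde\theta)g(\theta_1)=\mathbb E(\pi_yg)^2$$

for every bounded $g$. So all histograms can be uniform only if every bounded sample mean has the same mean squared error as under independent sampling.

The results below avoid thinning altogether. They apply when $Q$ is the empirical distribution of the raw draws, and count Monte Carlo error as part of the error of $Q$.

### 5.2 Small Deviations

Theorem 1 is stable, with a constant that depends on neither the model nor the dimension.

**Theorem 4.** *Suppose that every jittered test quantity of $\theta$ has coverage at least $b-a-c\eta$. Then for all measurable $g,h:\mathbb R^d\to[0,1]$ and every 1-Lipschitz $\psi:\mathbb R\to[-1,1]$,*

$$\big|\mathbb E\big[\psi(Qg)\,\{h(\tilde\theta)-Qh\}\big]\big|\le4\sqrt\eta .$$

In words, no smooth function of one reported mean is much use for predicting the error in another. If $Q$ is free of atoms, the hypothesis need only be checked for polynomials. The proof is given in Appendix B.

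The stable version of Theorem 2(a) bounds the total variation distance to the true posterior. It does not assume that the model factorizes. Instead it includes the term $J=\mathrm{KL}(\pi\,\|\,\pi^\circ)$, with $\pi^\circ$ as in (2), which vanishes when it does.

**Theorem 5.** *Let the blocks form a junction tree, and let the parameters in each block take at most $K\ge2$ joint values. The observations are unrestricted. Let $0<\eta\le1/2$, and suppose that every jittered test quantity of every block has coverage at least $b-a-c\eta$. Then*

$$\mathbb E\max_j \mathrm{TV}(Q_{B_j},\pi_{y,B_j})^2\le J+10\,mK\eta\log(K/\eta). \tag{3}$$

The proof is given in Appendix C. The bound is linear in the number of blocks, although the number of parameter configurations may be exponential in it.

Continuous parameters are treated by binning them. Suppose that they lie in $[0,1]$, with at most $p$ in each block, and that the model factorizes. Suppose also that moving each parameter in $S_j$ by at most $t$ changes $\pi(x_{N_j}\mid x_{S_j})$ by at most $\kappa t^2$ in relative entropy. With $k$ equal bins per parameter, (3) applies to the binned marginals with $K=k^p$ and $J\le m\kappa/k^2$ (Appendix D).

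### 5.3 Finitely Many Replications

When the observations are also discrete, a short list of test quantities is enough. The list depends only on the blocks, the ranges of the variables, the levels and the tolerance.

Let $A$ run over the $2m$ sets $B_j$ and $S_j$, and let $K_A$ be the number of values of $\theta_A$. Put

$$t_A=\frac{\eta}{(1-\eta)K_A},\qquad \beta_A(s)=1+\log\frac{1+t_A}{s+t_A}.$$

For each value $v$ of $x_A$ and each value $w$ of $\theta_A$, we use the estimating functions

$$s-\mathbb I[x_A=v]\qquad\text{and}\qquad\frac{\beta_A(s)}{\beta_A(0)}\big(s-\mathbb I[\theta_A=w]\big),\qquad 0\le s\le1. \tag{4}$$

> **Algorithm 1.** *Certification by local coverage.*
>
> For each of $N$ independent replications:
> - simulate $(\tilde\theta,y)$ and run the algorithm under test to obtain $Q$;
> - for each $G$ in (4), record whether $a\le V_{f_G}\le b$.
>
> Accept if every recorded frequency is within $c\eta/2$ of $b-a$.

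**Corollary 6.** *Suppose that the model factorizes over a junction tree and that the variables in each block take at most $K\ge2$ joint values. Let $0<\eta\le1/2$, $0<\gamma<1$ and*

$$N\ge8(c\eta)^{-2}\log(8mK/\gamma).$$

*An algorithm that violates (3), with $J=0$, is accepted with probability at most $\gamma$. An algorithm with $\max_j\mathbb E\,\mathrm{TV}(Q_{B_j},\pi_{y,B_j})\le\eta/4$ is accepted with probability at least $1-\gamma$.*

For fixed levels, certifying a root mean squared error of $\delta$ therefore takes of order $m^2K^2\delta^{-4}$ fits, up to logarithms. The guarantee holds whatever the algorithm does, and the model enters only through its simulator.

## 6. Examples

The following examples are exact calculations. They show that the families of test quantities in our theorems cannot be replaced by the customary ones.

### 6.1 A Missing Prior Passes the Usual Checks

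Take the linear regression of Talts et al. (2018), with known noise variance and a design of full rank, and omit the prior from the fitting code. The result is $Q=\mathrm N(\hat\theta,\Sigma)$, where $\hat\theta$ is the least squares estimate and $\Sigma$ is its sampling covariance.

Since $\tilde\theta-\hat\theta\sim\mathrm N(0,\Sigma)$, every function of $\theta-\hat\theta$ has uniform ranks. So do both coefficients, all their linear combinations, and the log likelihood. But $Q$ is wrong and determines the sufficient statistic $\hat\theta$. By Theorem 1, at every level some polynomial in the two coefficients undercovers.

### 6.2 An Iterative Solver Is Not Calibrated for All Quantities

The simplest case of the solver in Cockayne et al. (2022, Section 2.3.1) has $\tilde\theta\sim\mathrm N(0,1)$ and $y=\tilde\theta$. One Richardson step of size $1/2$ returns $Q=\mathrm N(y/2,1/4)$.

For $f(\theta)=\theta$ we obtain $V_f=\Phi(\tilde\theta)$, which is uniform. However, $Q$ determines $\tilde\theta$ without being a point mass, so Theorem 1 says that some polynomial must fail. For $f(\theta)=\theta^2$,

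$$V_f=\Phi(|\tilde\theta|)-\Phi(-3|\tilde\theta|)>\Phi(|\tilde\theta|)-\Phi(-|\tilde\theta|)\quad\text{almost surely.}$$

The right side is uniform, so every upper credible bound for $\theta^2$ undercovers. The calibration claimed for this procedure holds for linear test quantities but not for all.

### 6.3 The Log Likelihood Can Miss Discarded Data

One might hope that ranks of the log likelihood detect every partial posterior other than the exact one. Let $\theta\sim\mathrm N(0,1)$, let an observed standard error $s$ equal $1$ or $2$ with equal probability, and let $t\mid\theta,s\sim\mathrm N(\theta,s^2)$. Consider the algorithm $Q=\pi(\cdot\mid t)$, which ignores $s$.

It passes for all functions of $(\theta,t)$. Whatever the value of $s$, the log likelihood orders parameter values in the same way as $-|t-\theta|$, so its ranks are uniform too. The posterior is nevertheless wrong.

### 6.4 No Finite-Dimensional Family Is Enough

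The degree of the polynomials in Theorem 1 cannot be bounded.

**Proposition 7.** *Let $\mathcal F$ be a finite-dimensional linear space of continuous functions on $\mathbb R^d$. There is a model, and an algorithm whose output has a density, such that $V_f$ is uniform for all $f\in\mathcal F$ but $Q$ is not a partial posterior.*

The proof is given in Appendix F.

## 7. Conclusion

Passing SBC for all functions of the parameters means performing exact Bayesian inference on part of the data. Passing it on the blocks of a junction tree means that the block marginals are right. In both cases it is enough that intervals at one level do not undercover. These results give a precise sense in which SBC validates a computation, and they suggest choosing nonlinear test quantities that follow the factorization of the model.

There are limits to what we have shown. All our statements average over the prior predictive distribution, so they say little about observed data that the model finds surprising. Theorem 1 guarantees that an undercovering quantity exists, but it may be complicated and its shortfall may be small.

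The sample size in Corollary 6 is far too large for routine use, and we do not claim that it is optimal. It also grows exponentially with the number of variables in a block, so it is polynomial only for models in which message passing would be efficient too. Finding practical versions of Algorithm 1, and efficient searches for undercovering quantities, are natural next steps.

## Appendix A. Two Lemmas

Both lemmas hold for any random point and random probability measure. They therefore apply to test quantities that depend on data, by the device in Section 2.

**Proof of Lemma 1.** By the choice of $c$ we have $a<b+cG<1$. Each $F(\cdot\mid\theta)$ is thus a continuous distribution function, strictly increasing on a supporting interval that does not depend on $\theta$. The same is true of the mixture $\bar F(s)=\int F(s\mid\theta)\,Q(d\theta)$, which satisfies $\bar F(s_0-1)=a$ and $\bar F(\sigma)=b$.

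Up to a null set, $a\le V_{f_G}\le b$ is therefore the event $s_0-1\le\tilde f\le\sigma$. Given $(\tilde\theta,Q)$, its probability is

$$F(\sigma\mid\tilde\theta)-a=b-a+c\,G(\sigma,\tilde\theta).$$

This proves the identity. Under the coverage hypothesis it gives $\mathbb E\,G(\sigma,\tilde\theta)\ge-\eta$. The reflection $-G(-s,\theta)$ is an estimating function on $[-s_1,-s_0]$ with root $-\sigma$, and it gives the opposite inequality. ∎

**Lemma 2.** *Let $\theta_0,\theta_1,\dots$ be a finite or infinite sequence of almost surely distinct random points in $\mathbb R^d$, and let $f$ be a jittered test quantity. There are random polynomials $P_1,P_2,\dots$, independent of everything else, with the following property. For every $L$, the probability that $\theta_0$ has the top rank among $\theta_0,\dots,\theta_L$ under $P_k$ converges to the same probability under $f$.*

*Consequently, if $Q$ is almost surely free of atoms, any lower bound on coverage that holds for all polynomials holds for all jittered test quantities.*

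**Proof.** Let $\nu=\sum_l2^{-l-1}\operatorname{Law}(\theta_l)$. Partition $\mathbb R^d$ into cubes $C$ of side $1/k$, draw an independent uniform $u_C$ for each cube, and set $f_k(\theta)=f(\theta,u_C)$ for $\theta\in C$.

Enumerate the polynomials with rational coefficients, and let $P_k$ be the first one with

$$\nu(|P_k-f_k|>1/k)<1/k .$$

It exists by the theorems of Lusin and Stone–Weierstrass. For each $l$ we then have $P_k(\theta_l)-f_k(\theta_l)\to0$ in probability.

With probability tending to one, $\theta_0,\dots,\theta_L$ lie in different cubes. On that event the values $f_k(\theta_l)$ have the same conditional law as independently jittered values $f(\theta_l,u_l)$. Hence $(P_k(\theta_l))_{l\le L}$ converges in distribution to $(f(\theta_l,u_l))_{l\le L}$. The limit has no ties, so the probability of the top rank converges.

For the last assertion take $\theta_0=\tilde\theta$, and let $\theta_1,\theta_2,\dots$ be conditionally independent draws from $Q$. These points are distinct because $Q$ has no atoms. We obtain $\mathbb EV_{P_k}^L\to\mathbb EV_f^L$ for all $L$, so $V_{P_k}$ converges in distribution to $V_f$. Since $[a,b]$ is closed,

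$$\operatorname{cover}(f)\ge\limsup_k\mathbb P(a\le V_{P_k}\le b).$$

Each probability on the right is an average of coverages of polynomials. ∎

## Appendix B. Proofs of Theorems 4 and 1

**Proof of Theorem 4.** Write $D(g)=g(\tilde\theta)-Qg$. Applying (1) to $G=s-g(\theta)$ on $[0,1]$ gives $|\mathbb ED(g)|\le\eta$.

For $0<\lambda\le1/2$ let

$$G(s,\theta)=\tfrac12\{s-g(\theta)+\lambda\psi(s)h(\theta)\},\qquad -\tfrac12\le s\le\tfrac32 .$$

This takes values in $[-1,1]$, increases in $s$ with slope at least $1/4$, and has the required signs at the endpoints. Its root satisfies $\sigma=Qg-\lambda\psi(\sigma)Qh$. Therefore $|\sigma-Qg|\le\lambda$, and

$$2G(\sigma,\tilde\theta)=-D(g)+\lambda\psi(\sigma)D(h).$$

By (1), $\lambda\,|\mathbb E[\psi(\sigma)D(h)]|\le3\eta$. Since $|D(h)|\le1$ and $\psi$ is 1-Lipschitz,

$$|\mathbb E[\psi(Qg)D(h)]|\le3\eta/\lambda+\lambda .$$

If $0<3\eta\le1/4$, take $\lambda=\sqrt{3\eta}$ to obtain $2\sqrt{3\eta}\le4\sqrt\eta$. If $\eta=0$, let $\lambda\to0$. In the remaining case $4\sqrt\eta>1$ and the claim is trivial. ∎

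**Proof of Theorem 1.** If $Q=\pi(\cdot\mid T)$, then given $T$ the variable $V_f$ is a randomized probability integral transform under the true law, and so is uniform. Thus statement 1 implies statement 2. Statement 2 implies statements 3 and 4. When $Q$ has no atoms, statement 4 implies statement 3 by Lemma 2.

Assume statement 3. By Theorem 4 with $\eta=0$, after rescaling,

$$\mathbb E\big[e^{iQg}\{h(\tilde\theta)-Qh\}\big]=0$$

for all bounded measurable $g$ and $h$. Take $g=\sum_{k=1}^nt_k\mathbb I_{A_k}$ for Borel sets $A_k$ and real $t_k$. The finite signed measure

$$M\mapsto\mathbb E\big[\{h(\tilde\theta)-Qh\}\,\mathbb I[(Q(A_1),\dots,Q(A_n))\in M]\big]$$

has zero Fourier transform, and so vanishes. The events appearing here form a $\pi$-system that generates the $\sigma$-field of $Q$. Hence $\mathbb E[h(\tilde\theta)\mid Q]=Qh$ for all bounded $h$. This is statement 1 with $T=Q$. ∎

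## Appendix C. Proofs of Theorem 5 and Corollary 6

We use a basic property of junction trees. For any density $p$, the product $p^\circ$ defined as in (2) is a probability density with the same marginal as $p$ on every block. This follows by induction on $j$, because $S_j$ lies in an earlier block and so already has the right marginal. Deleting the observations from every block leaves a junction tree on the parameters.

**Proof of Theorem 5.** Put $\ell=\log(K/\eta)>1$, and let $U$ be uniform on the product of the ranges of the parameters. Define

$$\bar Q=(1-\eta)Q+\eta U,\qquad \bar\pi(\theta,y)=(1-\eta)\pi(\theta,y)+\eta\,U(\theta)\pi(y).$$

For $A$ among the sets $B_j$ and $S_j$, let

$$p_A=\bar\pi(\theta_A\mid y_A),\qquad q_A=\bar Q_A(\theta_A).$$

Both take values in $[e^{-\ell},1]$. Let $R=\bar Q^\circ$, and let $r$ be the conditional law of $\theta$ given $y$ under $\bar\pi^\circ$. Then

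$$R=\prod_j\frac{q_{B_j}}{q_{S_j}},\qquad r\propto\prod_j\frac{p_{B_j}}{p_{S_j}},$$

where the constant of proportionality depends only on $y$.

*Step 1: $r$ is close to the posterior.* Since $\bar\pi\ge(1-\eta)\pi$, the relative entropy between the marginals of $\pi$ and $\bar\pi$ on any set $A$ lies in $[0,2\eta]$. Call it $\Delta_A$. By the chain rule,

$$\mathbb E\,\mathrm{KL}(\pi_y\|r)\le\mathrm{KL}(\pi\|\bar\pi^\circ)=J+\sum_j(\Delta_{B_j}-\Delta_{S_j})\le J+2m\eta. \tag{5}$$

*Step 2: reduction to local terms.* We have the identity

$$(\pi_y-R)(\log r-\log R)=\mathrm{KL}(\pi_y\|R)-\mathrm{KL}(\pi_y\|r)+\mathrm{KL}(R\|r).$$

Up to a term that does not depend on $\theta$, the function $\log r-\log R$ is a signed sum of the $2m$ functions $\log p_A-\log q_A$. The distributions $R$ and $\bar Q$ have the same marginal on each $A$. Dropping the last relative entropy, we obtain

$$\mathbb E\,\mathrm{KL}(\pi_y\|R)\le\mathbb E\,\mathrm{KL}(\pi_y\|r)+\sum_A\big|\mathbb E(\pi_y-\bar Q)(\log p_A-\log q_A)\big|. \tag{6}$$

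*Step 3: coverage controls the local terms.* Replacing $\bar Q$ by $Q$ changes each term of the sum by at most $2\eta\ell$. Given the data and the seed, $\tilde\theta$ has law $\pi_y$. So (1) says that

$$|\mathbb E(\pi_y-Q)G(\sigma,\cdot)|\le\eta$$

for every estimating function of $x_A$.

Taking $G=s+\ell^{-1}\log p_A$ on $[0,1]$ gives

$$|\mathbb E(\pi_y-Q)\log p_A|\le\ell\eta\le K\ell\eta. \tag{7}$$

Next take the second function in (4), and write $\beta=\beta_A$ and $t=t_A$. On $[0,1]$ we have $1\le\beta\le\beta(0)$, and $\beta(0)\le1+\ell$ because $1+1/t\le K_A/\eta$. For $g\in\{0,1\}$,

$$\frac{d}{ds}\{\beta(s)(s-g)\}=\beta(s)-\frac{s-g}{s+t}\ge1-\frac{s}{s+t}>0 .$$

So this is an estimating function, and its root is $Q_A(w)$. Hence

$$\big|\mathbb E\big[\beta(Q_A(w))\{\pi_{y,A}(w)-Q_A(w)\}\big]\big|\le(1+\ell)\eta .$$

Now $q_A(w)=(1-\eta)\{Q_A(w)+t\}$, so $\log q_A(w)$ is a constant minus $\beta(Q_A(w))$. Summing over $w$ gives

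$$|\mathbb E(\pi_y-Q)\log q_A|\le K(1+\ell)\eta\le2K\ell\eta. \tag{8}$$

*Step 4: conclusion.* By (7) and (8), each term of the sum in (6) is at most $2\eta\ell+3K\ell\eta\le4K\ell\eta$. Together with (5), this yields

$$\mathbb E\,\mathrm{KL}(\pi_y\|R)\le J+9mK\ell\eta .$$

The marginal of $R$ on each block is that of $\bar Q$, which is within $\eta$ of $Q$ in total variation. By Pinsker's inequality, for all $j$ simultaneously,

$$\mathrm{TV}(Q_{B_j},\pi_{y,B_j})^2\le2\,\mathrm{TV}(R,\pi_y)^2+2\eta^2\le\mathrm{KL}(\pi_y\|R)+2\eta^2 .$$

Since $2\eta^2\le mK\ell\eta$, this proves (3). ∎

**Proof of Corollary 6.** There are at most $4mK$ functions in (4). By Hoeffding's inequality, with probability at least $1-\gamma$ every recorded frequency is within $c\eta/4$ of the corresponding coverage. We work on this event.

If the algorithm is accepted, every coverage is within $c\eta$ of $b-a$. By the identity in Lemma 1, inequality (1) then holds for all the functions in (4). The second family gives (8). The function $\log p_A$ is a combination of at most $K$ indicators $\mathbb I[x_A=v]$, with coefficients bounded by $\ell$. So the first family gives the outer bound in (7). The proof of Theorem 5 uses coverage nowhere else, and (3) follows.

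Conversely, for each $G$ in (4) the function $G(\sigma,\cdot)$ has oscillation at most one. Its coverage therefore differs from $b-a$ by at most $c\max_j\mathbb E\,\mathrm{TV}(Q_{B_j},\pi_{y,B_j})$. If this is at most $c\eta/4$, the algorithm is accepted. ∎

## Appendix D. Proof of Theorem 2

**Part (a).** If $Q_{B_j}=\pi_{y,B_j}$, then every test quantity of $x_{B_j}$ has uniform ranks. For the converse, suppose that the algorithm passes on every block.

Choose nested finite partitions of the real line that generate the Borel sets. Let $z$ denote $x$ with each parameter replaced by its cell in the $k$th partition. A test quantity of $z_{B_j}$ is a test quantity of $x_{B_j}$, so Theorem 5 applies to the binned model for every $\eta\in(0,1/2]$. Letting $\eta\to0$ gives $\mathbb E\,\epsilon_k^2\le J_k$. Here $\epsilon_k$ is the largest total variation error among the binned block marginals, and $J_k$ is the value of $J$ for the binned model.

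Put $H_j=B_1\cup\dots\cup B_{j-1}$. By the chain rule and data processing,

$$J_k=\sum_jI(z_{N_j};z_{H_j}\mid z_{S_j})\le\sum_jI(x_{N_j};x_{H_j}\mid z_{S_j}).$$

The factorization makes $x_{N_j}$ and $x_{H_j}$ conditionally independent given $x_{S_j}$. Hence

$$J_k\le\sum_jI(x_{N_j};x_{S_j}\mid z_{S_j})=\sum_j\{I(x_{N_j};x_{S_j})-I(x_{N_j};z_{S_j})\}. \tag{9}$$

Mutual information converges along increasing $\sigma$-fields to its value at the $\sigma$-field they generate (see Gray, 2011). The terms $I(x_{N_j};x_{S_j})$ are finite, so $J_k\to0$. Meanwhile $\epsilon_k$ increases to $\max_j\mathrm{TV}(Q_{B_j},\pi_{y,B_j})$, which must therefore vanish almost surely.

The bound $J\le m\kappa/k^2$ in Section 5.2 also follows from (9). By convexity of relative entropy, $I(x_{N_j};x_{S_j}\mid z_{S_j})$ is at most the largest relative entropy between the laws $\pi(x_{N_j}\mid x_{S_j})$ at two points of the same cell.

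**Part (b).** Join two parameters by an edge when they share a block. By the theorem of Beeri et al. (1983), the blocks can be ordered to form a junction tree if and only if this graph is chordal and each of its cliques lies in a block. So one of two cases occurs.

- There is a chordless cycle $Z$ of length $k\ge4$. Let $E_1,\dots,E_k$ be its edges, and put $\rho=2$.
- There is a minimal clique $Z$ that lies in no block, necessarily of size $k\ge3$. Let $E_1,\dots,E_k$ be its subsets of size $k-1$, and put $\rho=k-1$.

In either case each element of $Z$ lies in exactly $\rho$ of the sets $E_e$, and no block contains two of these sets. After relabelling, $B_e\cap Z=E_e$ for $e\le k$.

Let the parameters be independent and uniform on $[0,\rho)$, and define

$$\chi_e(\theta)=\exp\Big(\frac{2\pi i}{\rho}\sum_{v\in E_e}\lfloor\theta_v\rfloor\Big),\qquad\text{so that}\qquad\prod_{e=1}^k\chi_e=1 .$$

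The observations are angles, which we identify with complex numbers of modulus one. For $e\le k$, let $y_e$ have density $1+k^{-1}\operatorname{Re}(\bar y_e\chi_e(\theta))$ with respect to the uniform law. Let the remaining observations be uniform and independent of everything else.

Let $Q$ have density

$$1+k^{-1}\sum_{e=1}^k\operatorname{Re}(\bar y_e\chi_e(\theta))$$

with respect to the prior. When we marginalize to $B_j$, the term with index $e$ integrates to zero unless $E_e\subseteq B_j$. So $Q_{B_j}$ is the prior marginal if $B_j$ contains no $E_e$, and is $\pi(\theta_{B_j}\mid y_e)$ if it contains $E_e$. Either $j=e$ or $y_j$ is pure noise. In every case $Q_{B_j}$ is the exact posterior given a statistic that includes $y_j$. All test quantities of $(\theta_{B_j},y_j)$ therefore have uniform ranks.

Finally, $\mathbb E[y_e\mid\tilde\theta]=\chi_e(\tilde\theta)/(2k)$. With $Y=y_2\cdots y_k$, this gives

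$$\mathbb E[\chi_1(\tilde\theta)\,Y]=(2k)^{-(k-1)}.$$

On the other hand, $Q\chi_1$ is a function of $y_1$ alone and has modulus at most $1/k$. Conditional independence of the observations gives

$$|\mathbb E[(Q\chi_1)\,Y]|\le k^{-1}(2k)^{-(k-1)}.$$

Hence $Q\chi_1$ is not the posterior mean of $\chi_1$, and $Q_{B_1}$ is wrong. ∎

## Appendix E. Proof of Theorem 3

Statement 1 implies statement 2, which implies statement 3. Lemma 2 gives the assertion about polynomials. It remains to deduce statement 1 from statement 3.

Write $\theta_0=\tilde\theta$. For measurable functions $0\le g\le g'\le1$, define

$$\Omega(g,g')=\mathbb E\int_0^1(g'-g)(\theta_0)\prod_{l=1}^L\{g+t(g'-g)\}(\theta_l)\,dt .$$

Consider the jittered quantity whose distribution function given $\theta$ is piecewise linear, with values $0$, $g(\theta)$, $g'(\theta)$, $1$ at the points $0,1,2,3$. Its top rank has probability

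$$\Omega(0,g)+\Omega(g,g')+\Omega(g',1).$$

By assumption this does not depend on $g$. Comparing it with the case $g=0$ gives

$$\Omega(g,g')=\Omega(0,g')-\Omega(0,g),\qquad\text{where}\qquad\Omega(0,g)=\frac1{L+1}\,\mathbb E\prod_{l=0}^Lg(\theta_l).$$

Take $0\le g\le1/2$, $0\le h\le1$ and $g'=g+\lambda h$. Dividing by $\lambda$ and letting $\lambda\downarrow0$, we find

$$\mathbb E\Big[h(\theta_0)\prod_{l=1}^Lg(\theta_l)\Big]=\frac1{L+1}\sum_{j=0}^L\mathbb E\Big[h(\theta_j)\prod_{l\ne j}g(\theta_l)\Big].$$

The right side is the left side evaluated after a uniformly random permutation of all $L+1$ points. The original and permuted laws are both symmetric in their last $L$ coordinates.

Put $h=\mathbb I_{A_0}$ and $g=\sum_{l=1}^Lt_l\mathbb I_{A_l}$ with small $t_l\ge0$, and compare the coefficients of $t_1\cdots t_L$. The two laws agree on every rectangle $A_0\times\dots\times A_L$. They are therefore equal, which is exchangeability. ∎

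## Appendix F. Proof of Proposition 7

Enlarge $\mathcal F$ to contain the constants, and let $f_1,\dots,f_k$ be a basis. By linear independence there are points $t_1,\dots,t_k$ with $\det[f_i(t_j)]\ne0$. By continuity, there are disjoint balls around them such that the determinant stays nonzero whenever one point is chosen from each ball. Every nonzero member of $\mathcal F$ therefore has no zero in at least one ball, and has constant sign there.

Let $\pi_0$ be the standard normal law. Choose nonzero continuous functions $\phi_j$, supported in the respective balls, with $|\phi_j|\le1/2$ and $\int\phi_j\,d\pi_0=0$. Let $y$ be uniform on $\{-1,1\}^k$, and set

$$Q=\Big(1+\sum_jy_j\phi_j\Big)\pi_0,\qquad\pi_y=Q+y_1\cdots y_k\,\phi_1\pi_0 .$$

Since $Q$ determines $y$ and differs from $\pi_y$, it is not a partial posterior.

Fix $f\in\mathcal F$ and a value of $\tilde\theta$. The function $f-f(\tilde\theta)$ is either identically zero or has constant sign on some ball $j$. In both cases there is an index $j$ such that $Q(f<f(\tilde\theta))$ and $Q(f=f(\tilde\theta))$ do not depend on $y_j$. For fixed $\tilde\theta$ and $W$, the same is then true of $V_f$.

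Averaging over $y$, the term $y_1\cdots y_k\,\phi_1\pi_0$ thus contributes nothing to the law of $V_f$. That law is the one we would obtain if $\tilde\theta$ were drawn from $Q$, and so it is uniform. ∎
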